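# Sharp capacity guarantees for multiple routes in Gaussian relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezzeldin, Sengupta and Fragouli proved that in every Gaussian network with $N$ relays, the best route achieves a fraction $1/(\lfloor N/2\rfloor+1)$ of the approximate capacity, minus $2\log(N/2+1)$ bits. We determine the worst-case performance of $k$ routes for all $k$ up to a constant multiple of $N$. The links of the best $k$ routes support a fraction $k/(\lfloor N/2\rfloor+1)$, minus $k\log(\lceil N/2\rceil+1)$ bits. Both the fraction and the additive term are optimal. For most channel phases, the same fraction holds when all interference between the selected routes is retained.

## 1. Introduction

### 1.1 Model

We use the model of [1]. The node set $V$ consists of a source $S$, a destination $D$ and $N\ge1$ full-duplex relays. Node $j$ receives $\sum_{i\ne j}h_{ij}X_i+Z_j$. The inputs have unit power and the noises are independent $\mathcal{CN}(0,1)$. Logarithms are base 2, and
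$$m=\lfloor N/2\rfloor+1,\qquad m'=\lceil N/2\rceil+1 .$$

A *link* is a pair $e=(i,j)$ with $h_e=h_{ij}\neq0$. Its tail is $i$, its head is $j$, and its capacity is $R_e=\log(1+|h_e|^2)$. A *route* is a simple directed path of links from $S$ to $D$. We assume that a route exists. A *cut* is a set $\Omega\subset V$ containing $S$ but not $D$. A link *crosses* $\Omega$ if its tail is in $\Omega$ and its head is not.

For a matrix $G$, put $\phi(G)=\log\det(I+GG^*)$. For a set $E$ of links, let $H_E(\Omega)$ be the channel matrix from $\Omega$ to $V\setminus\Omega$ formed by the links of $E$, and put
$$\bar C(E)=\min_\Omega\phi(H_E(\Omega)).$$
Taking all links gives the *approximate capacity* $\bar C$, which is within $O(N)$ bits of the Shannon capacity [4, 5]. Define
$$\bar C_k=\max\{\bar C(E): E\text{ is a union of at most }k\text{ routes}\}.$$
For a single route, $\bar C(E)=\min_{e\in E}R_e$. Thus $\bar C_1$ is the best-route capacity studied in [1].

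A *matching* is a set of links with distinct tails and distinct heads. Let $\nu$ be the largest size of a matching crossing a cut. Always $\nu\le m$.

### 1.2 Previous results

The best guarantee we know for arbitrary topologies is Theorem 1 of Ezzeldin, Sengupta and Fragouli [1]:
$$\bar C_1\ge\frac1m\bar C-2\log\frac{N+2}{2}.\tag{1}$$
They show that the fraction $1/m$ is optimal. For networks with $L$ layers of $N_L$ relays they obtain the fraction $1/T$, where $T=LN_L/2+1$ for even $L$ and $T=(L-1)N_L/2+2$ for odd $L$.

For several routes, the results we know in this model concern special topologies. Nazaroglu, Özgür and Fragouli [3] proved the optimal fraction $k/(k+1)$ for diamond networks. Ezzeldin, Sengupta and Fragouli [2] proved the optimal fraction $1/2$ for keeping two of three relays in each of two layers.

### 1.3 New results

**Theorem 1.** *Suppose that $k=1$ or $N\ge\min\{100k^2,\,10^6k\}$. Then every $N$-relay Gaussian network satisfies*
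$$\boxed{\ \bar C_k\ \ge\ \frac{k}{\lfloor N/2\rfloor+1}\,\bar C-k\log\big(\lceil N/2\rceil+1\big).\ }\tag{2}$$
*The routes can be chosen from the magnitudes $|h_e|$ alone.*

*Conversely, let $N,k\ge1$ be arbitrary, and suppose that $\bar C_k\ge\alpha\bar C-\beta$ for all $N$-relay networks. Then $\alpha\le k/m$, and if $\alpha=k/m$ then $\beta\ge k\log m'$.*

For $k=1$, this strictly improves (1) for every $N$ and gives the optimal additive term. The main new content is the case $k\ge2$. The linear range of $k$ is optimal up to its constant, since for $k>m$ a network with a single strong link from $S$ to $D$ violates (2). We have not optimized the constants $100$ and $10^6$.

Like the path capacity in [1], $\bar C_k$ counts only the links on the routes. Our second theorem keeps all interference. Let $U(E)$ be the set of nodes of $E$. Let $\bar C_{\rm ind}(E)$ be the approximate capacity when the relays outside $U(E)$ are switched off and *all* links within $U(E)$ are kept.

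**Theorem 2.** *Fix the magnitudes $|h_e|$, and let the phases be independent and uniform. Let $\gamma$ be either of the following:*

*(a) $\gamma=\dfrac km\bar C-k\log m'$, for $k,N$ as in (2);*

*(b) $\gamma=\dfrac{k}{k+\nu-1}\bar C-\min\{k,\nu\}\log(1+mm')$, for arbitrary $k,N$.*

*There is a union $E$ of at most $k$ routes, depending only on the magnitudes, such that for every $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,*
$$\bar C_{\rm ind}(E)\ge\gamma-7|U(E)|-4\log(1/\varepsilon).$$
*Under ergodic phase fading, where each cut value is replaced by its expectation, $\bar C_{\rm ind}(E)\ge\gamma$.*

Part (b) contains the fractions of [1] and [3]. In a layered network, every link meets $S$, an even-numbered relay layer, or (when $L$ is odd) $D$. Hence $\nu\le T$, and $k$ relays per layer retain the fraction $k/(k+T-1)$. This is $1/T$ for $k=1$ and $k/(k+1)$ for diamond networks. It is not always optimal: in the special case of [2] it gives $2/5$.

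We do not prove a $k$-route bound for $\bar C_{\rm ind}$ under worst-case phases. Theorem 1, which concerns $\bar C_k$, holds for all phases.

**Method.** Section 2 bounds cut values by weighted matchings, a connection used at high SNR by Cardone, Tuninetti, Knopp and Salim [6]. Section 3 is the main step. It selects routes by a minimum-cost flow and analyzes the dual by uncrossing cuts. Section 4 shows that cancellations among the selected links cannot destroy the guarantee.

We use standard facts on flows and matchings [7]. One is Egerváry's theorem: for nonnegative weights $w_{ij}$ on a bipartite graph, the maximum weight of a matching equals the minimum of $\sum u_i+\sum v_j$ over $u,v\ge0$ with $u_i+v_j\ge w_{ij}$. For integer weights, $u$ and $v$ can be taken integral. The case of unit weights is König's theorem.

## 2. Cuts and matchings

By the Cauchy–Binet formula,
$$\det(I+GG^*)=\sum_{|A|=|B|}|\det G_{A,B}|^2,\tag{3}$$
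where the empty minor is $1$. So $\phi$ is invariant under transposition and does not increase on passing to a submatrix.

For a link set $E$, define
$$\mu(E)=\min_\Omega\ \max\Big\{\sum_{e\in M}R_e:\ M\subseteq E\text{ is a matching crossing }\Omega\Big\}.$$
Write $\mu$ for the value on the set of all links. It is positive and depends only on the magnitudes.

**Lemma 3.** *For every link set $E$,*
$$\bar C(E)\le\mu(E)+m\log m'\qquad\text{and}\qquad\bar C(E)\le\mu(E)+\nu\log(1+mm').$$

*Proof.* We prove both bounds cut by cut. After transposing if necessary, the cut matrix $G$ is $a\times b$ with $a\le b$ and $a+b=N+2$. Let $w$ be the maximum weight of a matching in it.

Exponentiating Egerváry's theorem gives $u_i,v_j\ge1$ with
$$1+|g_{ij}|^2\le u_iv_j,\qquad\prod_iu_i\prod_jv_j\le2^w.$$
Divide every $v_j$ by $\min_jv_j$, and multiply every $u_i$ by the same number. As $a\le b$, all these inequalities persist, and now some $v_j$ equals $1$.

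Put $\tilde g_{ij}=g_{ij}/\sqrt{v_j}$. By (3),
$$\det(I+GG^*)\le\Big(\prod_jv_j\Big)\det(I+\tilde G\tilde G^*).$$
The $i$th diagonal entry of $I+\tilde G\tilde G^*$ is at most $1+\sum_j(u_i-1/v_j)\le bu_i$. Hadamard's inequality gives $\phi(G)\le w+a\log b$.

If $b\ge a+2$, then $(1+\frac1{b-1})^a\le b-1$. Indeed, the left side is less than $3$, and it equals $3/2$ when $b=3$. Thus $b^a\le(b-1)^{a+1}$, and iterating gives $a\log b\le m\log m'$. This proves the first bound.

For the second, a $d\times d$ minor vanishes if $d>\nu$, and otherwise has modulus at most $d!\,2^{w/2}$. So (3) is at most
$$2^w\sum_{d\le\nu}\binom ad\binom bd d!^2\le2^w(1+ab)^\nu\le2^w(1+mm')^\nu.\qquad\square$$

## 3. Selecting the routes

Put $t=\mu/m$ and $r_e=R_e/t$, and write $r(M)=\sum_{e\in M}r_e$. Then
$$\text{every cut is crossed by a matching }M\text{ with }r(M)\ge m.\tag{4}$$

Let $\tau$ be the maximum over routes of the smallest $r_e$ on the route. The nodes reachable from $S$ by links with $r_e>\tau$ form a cut, and all links crossing it have $r_e\le\tau$. We call it the *bottleneck cut*. Applying (4) to it gives $\tau\ge1$. Set
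$$\sigma=\min\{\tau,1.1\},\qquad\delta=\sigma-1\in[0,0.1],\qquad c_e=(\sigma-r_e)^+.$$
We call $c_e$ the *cost* of $e$.

Suppose the links are divided into *classes*, and class $q$ has a capacity $b_q\in\{1,2,\dots\}\cup\{\infty\}$. For each class $q$, every node has an *out-port*, consisting of its outgoing links of class $q$, and an *in-port*, consisting of its incoming links of class $q$. An $S$–$D$ flow is *admissible* if every port of class $q$ carries total flow at most $b_q$.

**Lemma 4.** *Suppose that $r_e\le\Lambda b_q$ for every class $q$ and every link $e$ of that class, and that $m\ge(44\Lambda+8)k$. Then there is an admissible integer flow $f$ of value $k$ with*
$$\sum_ec_ef_e\le k\delta.\tag{5}$$

*Proof.* Represent each port by an arc of capacity $b_q$. This gives an ordinary minimum-cost flow problem with integer capacities, so it suffices to find a real flow. Suppose there is none.

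**Step 1: the dual.** The dual linear program is feasible, since zero is a solution. Whether the primal is infeasible or has optimum greater than $k\delta$, there is therefore a dual solution of value greater than $k\delta$.

Such a solution consists of node potentials $\pi_i$, with $\pi_S=0$ and $\pi_D=\Delta$, and a nonnegative price for each port. Ports of infinite capacity have price zero. Let $P$ be the sum of price times capacity over the other ports. For a link $e=(i,j)$, let $p_e$ be the sum of the prices of its two ports. Then
$$\pi_j-\pi_i\le c_e+p_e\tag{6}$$
and $P<k(\Delta-\delta)$. In particular, $\Delta>\delta$.

Truncating all potentials to $[0,\Delta]$ preserves (6). If $\Delta>0.2$, multiply all potentials and prices by $0.2/\Delta$. This also preserves (6), and afterwards $P<0.2k$ and $\Delta-\delta\ge0.1$. In either case, with $\eta=\Delta-\delta$,
$$0\le\pi_i\le\Delta\le0.2,\qquad\eta>0,\qquad P<2k\eta.\tag{7}$$

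The links of a matching $M$ use distinct ports, so $\sum_{e\in M}p_e\le P$. A route attaining $\tau$ is a matching in our sense, and all its links have cost zero. Summing (6) along it gives
$$\Delta\le P.\tag{8}$$

**Step 2: level cuts.** For a cut $W$, let $x(W)$ be the maximum of $\sum_{e\in M}(r_e-\sigma)^+$ over matchings $M$ crossing $W$. For $0\le z<\Delta$, let $W_z=\{i:\pi_i\le z\}$, which is a cut. We claim that
$$\int_0^\Delta x(W_z)\,dz\le\Lambda P.\tag{9}$$

Call an out-port of $i$ with price $u$ *active* at $z$ if $z\in[\pi_i,\pi_i+u)$. Call an in-port of $j$ with price $v$ active at $z$ if $z\in[\pi_j-v,\pi_j)$. A link with $r_e>\sigma$ has cost zero. If it crosses $W_z$, then by (6) one of its ports is active at $z$. Hence $x(W_z)$ is at most $\Lambda$ times the total capacity of the active ports. Integrating gives (9).

**Step 3: a reference cut.** Let $\Omega$ minimize $x$ over all cuts. If $\sigma=\tau$, the bottleneck cut shows that $x(\Omega)=0$. Otherwise $\Delta>\delta=0.1$, and (9) applies. In both cases,
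$$x(\Omega)\le10\Lambda P.\tag{10}$$
Define
$$J=\int_0^\Delta|W_z\triangle\Omega|\,dz=\sum_{i\in\Omega}\pi_i+\sum_{j\notin\Omega}(\Delta-\pi_j),\qquad Z=J+P+x(\Omega).$$
We have $r_e=\sigma-c_e+(r_e-\sigma)^+$ and $\sigma-\Delta=1-\eta$. So (6) gives, for $e=(i,j)$,
$$r_e\le1-\eta+\pi_i+(\Delta-\pi_j)+p_e+(r_e-\sigma)^+.$$
Consequently, every matching $M$ crossing $\Omega$ satisfies
$$r(M)\le(1-\eta)|M|+Z.\tag{11}$$
Since $|M|\le m$ and $\eta<1$, condition (4) implies
$$\eta m\le Z.\tag{12}$$

**Step 4: uncrossing.** Let $W$ be any cut. By (4), some matching $M$ crossing $W\cap\Omega$ has weight at least $m$. It has at most $|W\cap\Omega|$ links.

The links of $M$ with head outside $\Omega$ cross $\Omega$. By (11), their weight exceeds their number by at most $Z$. The remaining links cross $W$ and have heads in $\Omega\setminus W$. Their weight exceeds their number by at most $\delta|\Omega\setminus W|+x(W)$. Therefore
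$$m\le|W\cap\Omega|+Z+\delta|\Omega\setminus W|+x(W).$$
Apply the same argument to the cut $W\cup\Omega$, splitting the links according to whether their tail is in $\Omega$. It gives
$$m\le|V\setminus(W\cup\Omega)|+Z+\delta|W\setminus\Omega|+x(W).$$
Add the two inequalities and use $|V|\le2m+1$:
$$(1-\delta)\,|W\triangle\Omega|\le1+2Z+2x(W).$$

Now take $W=W_z$ and integrate over $z$. By (7), (8) and (9),
$$0.9J\le P+0.4Z+2\Lambda P.$$
With (10), this yields $0.9Z\le0.4Z+(1.9+11\Lambda)P$. Hence $Z\le(22\Lambda+4)P$. By (12) and (7),
$$\eta m\le Z<(44\Lambda+8)k\eta,$$
contrary to the hypothesis on $m$. $\square$

## 4. Controlling cancellation

A heavy matching does not by itself force $\phi$ to be large, as a matrix with equal entries shows. It does so, up to a constant factor, when the entries of each order of magnitude form a forest. We view nonzero entries as edges of the bipartite graph on the rows and columns.

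**Lemma 5.** *Let $\theta>0$ and $\theta_q=32^{q-1}\theta$ for $q\ge1$. Say that a nonzero entry $g$ of $G$ has class $0$ if $\log(1+|g|^2)<\theta_1$, and class $q\ge1$ if $\theta_q\le\log(1+|g|^2)<\theta_{q+1}$. Suppose that the entries of each class form a forest. If $\nu_q$ is the largest size of a matching of class-$q$ entries, then*
$$\phi(G)\ge\frac1{56}\sum_{q\ge1}\theta_q\nu_q.$$

*Proof.* Put $s_q=2^{\theta_q}-1$, so that $s_{q+1}\ge32s_q$. Let $n_q$ be the number of singular values of $G$ that are at least $\frac12\sqrt{s_q}$. We first show that, for $q\ge1$,
$$n_q\ge\frac{23}{217}\nu_q-\sum_{p>q}\nu_p.\tag{13}$$

Assume $\nu_q>0$, and take a class-$q$ matching of size $\nu_q$. Say that two of its entries *conflict* if an entry of class $q$ or $q-1$ lies in the row of one and the column of the other. These two forests have fewer than $4\nu_q$ edges on the $2\nu_q$ matched vertices, and $\nu_q$ of those edges are the matching itself. So the conflict graph has average degree at most $6$. By Turán's theorem it has an independent set of size $n\ge\nu_q/7$.

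The corresponding $n\times n$ submatrix can be written as $B+G_++G_-$, with the following properties.

* $B$ is diagonal, with entries of modulus at least $\sqrt{s_q}$.
* $G_+$ consists of the entries of class above $q$. The rank of a matrix is at most its matching number, so $\operatorname{rank}G_+\le\sum_{p>q}\nu_p$.
* $G_-$ consists of the entries of classes $p\le q-2$. Class $p$ contributes fewer than $2n$ entries, each of squared modulus below $s_{p+1}\le32^{-(q-p-1)}s_q$. So $\|G_-\|_F^2\le2ns_q/31$.

Hence at most $8n/31$ singular values of $G_-$ exceed $\frac12\sqrt{s_q}$. There is thus a subspace of dimension at least $23n/31-\sum_{p>q}\nu_p$ on which $G_+y=0$ and $\|G_-y\|\le\frac12\sqrt{s_q}\|y\|$. On this subspace,
$$\|(B+G_++G_-)y\|\ge\tfrac12\sqrt{s_q}\,\|y\|.$$
The min–max principle for singular values now gives (13).

A singular value of size at least $\frac12\sqrt{s_q}$ contributes to $\phi(G)$ at least
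$$\log(1+s_q/4)\ge\frac{\theta_q}4\ge\frac{31}{128}\sum_{p=1}^q\theta_p.$$
Apply this to each singular value, using the largest $q$ for which it qualifies. With (13) and $\sum_{q<p}\theta_q\le\theta_p/31$, we get
$$\phi(G)\ge\frac{31}{128}\sum_q\theta_qn_q\ge\frac{31}{128}\Big(\frac{23}{217}-\frac1{31}\Big)\sum_q\theta_q\nu_q=\frac1{56}\sum_q\theta_q\nu_q.\qquad\square$$

## 5. Proof of Theorem 1

### 5.1 The guarantee

From the numbers $r_e$ alone, we construct a union $E$ of at most $k$ routes with
$$\bar C(E)\ge kt.\tag{14}$$
This proves (2), because Lemma 3 gives $t=\mu/m\ge\bar C/m-\log m'$.

For $k=1$, take a route attaining $\tau\ge1$.

For $k\ge2$, we specify classes below and apply Lemma 4. Among the flows satisfying its conclusion, choose $f$ with the fewest links in its support, and let $E$ be that support. Costs are nonnegative, so $E$ has no directed cycle. Hence $f$ is a sum of $k$ unit flows along routes, and $E$ is the union of these routes.

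**Case 1: $N\ge100k^2$.** Use two classes. Links with $r_e<k$ have port capacity $1$, and the other links have port capacity $\infty$. Lemma 4 applies with $\Lambda=k$, since $m>50k^2\ge(44k+8)k$.

Fix a cut. If a link of $E$ with $r_e\ge k$ crosses it, its value is at least $kt$ by (3). Otherwise the crossing links of $E$ form a matching $M$. Each carries one unit of flow, so $|M|\ge k$. By (5), the cut value is
$$t\,r(M)\ge t\sum_{e\in M}(\sigma-c_e)\ge t(k\sigma-k\delta)=kt.$$

**Case 2: $N\ge10^6k$.** Class $0$ consists of the links with $r_e<200$, and $b_0=1$. For $q\ge1$, put $b_q=32^{q-1}$, and let class $q$ consist of the links with
$$200\,b_q\le r_e<6400\,b_q.$$
Lemma 4 applies with $\Lambda=6400$, since $m>5\cdot10^5k$ and $44\Lambda+8=281608$. These are the classes of Lemma 5 with $\theta=200t$.

Consider the bipartite graph with a tail copy and a head copy of each node. We claim that the links of $E$ in each class form a forest in it. Class $0$ is even a matching. Suppose that class $q\ge1$ contains a cycle. Alternately increase and decrease $f$ around the cycle by the same integer amount, until some link carries zero flow. The load of every port is unchanged, so the result is an admissible integer flow of value $k$. The cost is unchanged, because these links have cost zero. This contradicts the choice of $f$.

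Fix a cut, and let $F$ be the total flow on crossing links of classes $q\ge1$. There are at most $F$ such links in $E$, and at least $k-F$ crossing links of $E$ have class $0$. Call a crossing class-$0$ link *isolated* if it shares neither its tail nor its head with another crossing link of $E$. Each link of higher class meets at most two class-$0$ links in this way. So at least $k-3F$ links are isolated. By (5), their total $r$-weight is at least
$$\sigma(k-3F)-k\delta\ge k-3.3F.$$

After permuting rows and columns, the cut matrix is the direct sum of one $1\times1$ block for each isolated link and a matrix $G$. The matrix $G$ satisfies the hypothesis of Lemma 5. By König's theorem, its class-$q$ links are covered by $\nu_q$ ports, so $F\le\sum_{q\ge1}b_q\nu_q$. Lemma 5 gives
$$\phi(G)\ge\frac{200t}{56}F\ge3.5\,tF.$$
The cut value is therefore at least $t(k-3.3F)+3.5\,tF\ge kt$. This proves (14).

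### 5.2 Optimality

Partition $V$ into $A\ni S$ and $B\ni D$, with $|A|=m'$ and $|B|=m$. Fix $s>0$. Let the channel matrix from $A$ to $B$ be
$$G=\big(\sqrt s\,\omega^{ij}\big)_{0\le i<m,\ 0\le j<m'},$$
where $\omega$ is a primitive $m'$th root of unity. Then $GG^*=m'sI$.

Add a link from $S$ to every other node of $A$, and a link to $D$ from every other node of $B$. Give each of these capacity $m\log(1+m's)$. There are no further links. Every cut other than $A$ is crossed by an added link, so
$$\bar C=m\log(1+m's).$$

Each route crosses $A$ exactly once. For a union of at most $k$ routes, let $k_i$ be the number of entries retained in row $i$ of $G$, so that $\sum_ik_i\le k$. By Hadamard's inequality, the cut $A$ has value at most $\sum_i\log(1+k_is)\le k\log(1+s)$. Thus
$$\bar C_k\le k\log(1+s)=\frac km\bar C-k\log\frac{1+m's}{1+s}.$$
As $s\to\infty$, we have $\bar C\to\infty$, and the last logarithm tends to $\log m'$. This proves both optimality statements. $\square$

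**Remark.** For one route the whole trade-off is exact:
$$\bar C\le m\log\big(1+m'(2^{\bar C_1}-1)\big),$$
with equality in the example above for every $s$. To see the inequality, put $s=2^{\bar C_1}-1$ and let the bottleneck cut have sides of sizes $a\le b$. By Hadamard's inequality and concavity, its value is at most
$$a\log(1+bs)\le m\log(1+abs/m)\le m\log(1+m's).$$

## 6. Proof of Theorem 2

We first find a set $E$ with $\mu(E)\ge\gamma$ for every choice of phases. We then compare $\bar C_{\rm ind}(E)$ with $\mu(E)$. Lemma 3 was proved cut by cut, so it also holds when cut values are replaced by expectations.

### 6.1 The routes for (a)

Take the set $E$ of Section 5.1. It depends only on the numbers $r_e$, which do not change when all $R_e$ are multiplied by $\lambda>0$. Applying (14) and Lemma 3 to the rescaled network gives
$$\lambda kt\le\lambda\mu(E)+m\log m'.$$
Letting $\lambda\to\infty$ yields $\mu(E)\ge kt\ge\gamma$.

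### 6.2 The routes for (b)

We round capacities down, as Baier, Köhler and Skutella do for $k$-splittable flows [8]. We then split nodes into signal levels, as in the deterministic model of [4] and the unfolded graphs of Kao, Lam, Sung and Ting [9].

Put $\rho=\mu/(k+\nu-1)$ and $w_e=\lfloor R_e/\rho\rfloor$. Every cut is crossed by a nonempty matching $M$ with
$$\sum_{e\in M}w_e>\mu/\rho-|M|\ge k-1.$$
By integrality, this sum is at least $k$.

Form a digraph on $V$ together with new vertices $(i,a)^+$ and $(i,a)^-$, for $i\in V$ and $1\le a\le\max_ew_e$. It has unit-capacity arcs $i\to(i,a)^+$ and $(i,a)^-\to i$. It also has an infinite-capacity arc $(i,a)^+\to(j,b)^-$ whenever $e=(i,j)$ is a link and $a+b=w_e+1$.

Consider an $S$–$D$ cut of finite capacity in this digraph, and let $\Omega$ be the set of original nodes on its source side. Let $u_i$ count the cut arcs leaving $i\in\Omega$, and let $v_j$ count those entering $j\in V\setminus\Omega$. A link $e=(i,j)$ crossing $\Omega$ provides $w_e$ arc-disjoint paths from $i$ to $j$, so $u_i+v_j\ge w_e$. Summing over the matching above shows that the cut has capacity at least $k$.

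By the max-flow min-cut theorem, there are $k$ simple $S$–$D$ paths that share no unit-capacity arc. They project to routes. Let $E$ be the union of these routes.

Now fix any cut $\Omega$. Let $u_i,v_j$ be an optimal integer cover, in the sense of Egerváry's theorem, for the weights $w_e$ of the links of $E$ crossing $\Omega$. Each of the $k$ paths uses an arc $(i,a)^+\to(j,b)^-$ with $i\in\Omega$ and $j\notin\Omega$. Since $a+b\le u_i+v_j+1$, either $a\le u_i$ or $b\le v_j$. Exactly $\sum u_i+\sum v_j$ levels satisfy these conditions, and no two paths share one. So $\sum u_i+\sum v_j\ge k$.

Some matching in $E$ crossing $\Omega$ therefore has $w$-weight at least $k$. It follows that
$$\mu(E)\ge k\rho=\frac{k}{k+\nu-1}\,\mu\ge\gamma.$$
The last step uses Lemma 3 and $k\nu/(k+\nu-1)\le\min\{k,\nu\}$.

### 6.3 Restoring the interference

Let $n=|U(E)|$. Fix a cut of the network induced on $U(E)$, and let $Y$ be its random value. The cut is crossed by a matching $M\subseteq E$ with $\sum_{e\in M}R_e\ge\mu(E)$ and $|M|\le n/2$.

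**Expectation.** Let $G$ be the submatrix on the heads and tails of $M$, ordered so that $M$ is its diagonal. Then $Y\ge\phi(G)$. Condition on all phases except the phase factor $z$ of one off-diagonal entry. By (3),
$$\det(I+GG^*)=\|y_0+zy_1\|^2,$$
where $y_0\ne0$ is the vector of minors with that entry set to zero. Projecting onto $y_0$ gives $\|y_0+zy_1\|\ge\big|\|y_0\|+z\zeta\big|$ for a constant $\zeta$. By Jensen's formula, the mean logarithm of the right side is at least $\log\|y_0\|$.

Thus deleting an off-diagonal entry does not increase $\mathbb E\,\phi(G)$. Deleting them all gives
$$\mathbb EY\ge\sum_{e\in M}R_e\ge\mu(E).$$
This proves the ergodic statement.

**Tail bound.** Let $M'=\{e\in M:|h_e|\ge1\}$ and $\Pi=\prod_{e\in M'}|h_e|^2$. Then $\Pi\ge2^{\mu(E)-n/2}$. Let $Q$ be the minor on the heads and tails of $M'$. By (3), $2^{-Y/4}\le|Q|^{-1/2}$.

If $z$ is uniform on the unit circle, then $|\alpha z+\beta|\ge|\alpha||\sin\psi|$ for a uniform angle $\psi$. Since $\sin\psi\ge2\psi/\pi$ on $[0,\pi/2]$,
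$$\mathbb E|\alpha z+\beta|^{-1/2}\le2|\alpha|^{-1/2}.$$
The minor $Q$ is affine in each phase factor of $M'$, and the coefficient of their product has modulus $\sqrt\Pi$. Integrating out these phases one at a time gives
$$\mathbb E\,2^{-Y/4}\le2^{n/2}\,\Pi^{-1/4}\le2^{5n/8-\mu(E)/4}.$$
Markov's inequality and a union bound over at most $2^n$ cuts now give
$$\Pr\big[\bar C_{\rm ind}(E)<\mu(E)-7n-4\log(1/\varepsilon)\big]\le2^{\,n+5n/8-7n/4}\,\varepsilon\le\varepsilon.$$
Since $\mu(E)\ge\gamma$, Theorem 2 follows. $\square$
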